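\documentclass{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Flags}{Flags}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\gl}{\mathfrak{gl}_n}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Z}{\mathcal{Z}}

\begin{document}

\title{Reducedness of regular Hessenberg schemes via companion matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the main results of Abe, DeDieu, Galetto, and Harada on Hessenberg varieties in type A: the natural equations of an indecomposable regular nilpotent Hessenberg variety generate its local defining ideals, and the degeneration to it from a regular semisimple Hessenberg variety is flat with reduced fibers. The proof treats all regular matrices at once, and it yields the irreducibility and the dimension formula which earlier proofs take as input. The only computations are the characteristic polynomials of a triangular matrix and of a companion matrix.
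\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the equations of Hessenberg varieties in Lie type A. The Hessenberg variety $\Hess(X,h)$ is the locus in the flag variety where certain entries of $M^{-1}XM$ vanish. To compute with these equations, or to compare different Hessenberg varieties by degeneration, one needs to know that the scheme $\Z(X,h)$ which they define is reduced. Insko and Yong \cite{IY} proved this for Peterson varieties. Abe, DeDieu, Galetto, and Harada \cite{ADGH} proved it for the regular nilpotent matrix $N$ and every indecomposable $h$, and for the fibers of a degeneration to $\Hess(N,h)$. Abe, Fujita, and Zeng \cite{AFZ} extended the method of \cite{ADGH} to all regular elements and all Lie types.

We give new proofs of the following statements, whose terms are explained in Section~\ref{sec:background}.
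\begin{enumerate}
\item If $h$ is indecomposable and $X$ is regular, then $\Z(X,h)$ is reduced and irreducible of dimension $\sum_j (h(j)-j)$. Thus the natural equations generate the local defining ideals of $\Hess(X,h)$ (Theorem~\ref{thm:main}), and every regular nilpotent Hessenberg variety is a local complete intersection (Corollary~\ref{cor:lci}).
\item If $h$ is indecomposable, then the one-parameter family joining a regular semisimple Hessenberg variety to $\Hess(N,h)$ is flat and has reduced fibers (Theorem~\ref{thm:family}).
\end{enumerate}
These contain the two main results of \cite{ADGH}, found in Sections 3 and 4 there. We do not revisit the applications in the second half of that paper.

Let us compare the arguments. The proofs in \cite{ADGH,AFZ} have two substantial ingredients. The first is that $\Hess(X,h)$ is irreducible of the expected dimension. This is quoted from \cite{AT,DPS,Precup}, and rests on the theory of affine pavings. The second is an inductive elimination of variables in the chart around the longest permutation, with separate analyses of the nilpotent and semisimple behavior. (For a Gr\"obner basis treatment of that chart, see \cite{DH}.)

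We need neither ingredient. Instead of flags, we study the matrices in the Hessenberg space which have a given characteristic polynomial. They are defined by $n$ equations. After homogenizing, every irreducible component must meet a certain $n$-dimensional linear space at infinity. That space contains only one solution, and companion matrices show that this solution is a smooth point. Irreducibility, dimension, and reducedness all follow from this observation (Lemma~\ref{lem:key}), and they pass to $\Z(X,h)$ along the map $M\mapsto M^{-1}XM$.

Several of the ideas have earlier sources. For the space of all matrices, Lemma~\ref{lem:key} is a theorem of Kostant \cite{Kostant}, and companion matrices are the type A model for his slice. Restricting the characteristic polynomial to diagonal matrices in order to control dimensions is classical; a recent instance is in \cite{JPS}. Projective dimension arguments are familiar in inverse eigenvalue problems \cite{Friedland,RW}. The passage between flags and a linear section of a conjugacy class was used by Spaltenstein \cite{Spaltenstein} for Springer fibers, and Hessenberg schemes are pulled back to the group in \cite{ITW}. Finally, we share two standard steps with \cite{ADGH}: a generically reduced complete intersection is reduced, and fibers of the expected dimension give flatness (see also \cite{BC}). Our contribution is the argument at the point at infinity and its use for Hessenberg schemes.

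\section{Background on Hessenberg schemes}\label{sec:background}

Here we fix notation and list the textbook facts that we use. All schemes are of finite type over $\CC$, and intersections, preimages, and fibers are scheme-theoretic. A scheme is \textbf{integral} if it is nonempty, reduced, and irreducible.

Let $G=\GL_n(\CC)$, let $B\subseteq G$ be the upper-triangular subgroup, and let $\gl$ be the space of $n\times n$ matrices. We identify $G/B$ with the variety $\Flags(\CC^n)$ of complete flags $V_\bullet$. A \textbf{Hessenberg function} is a nondecreasing map $h\colon\{1,\dots,n\}\to\{1,\dots,n\}$ with $h(j)\geq j$ for all $j$. It is \textbf{indecomposable} if $h(j)>j$ for all $j<n$. Its \textbf{Hessenberg space}
\[
H=H(h):=\{A\in\gl \mid A_{i,j}=0 \text{ for } i>h(j)\}
\]
contains the upper-triangular matrices and is stable under conjugation by $B$. We put
\[
d:=\dim H-\dim B=\sum_{j=1}^n (h(j)-j),\qquad r:=n^2-\dim H=\dim G/B-d.
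\]

\begin{definition}
For $X\in\gl$, the \textbf{Hessenberg scheme} $\Z(X,h)\subseteq G/B$ is the zero scheme of the section $MB\mapsto [M,\,M^{-1}XM \bmod H]$ of the vector bundle $G\times_B(\gl/H)$. The \textbf{Hessenberg variety} is the underlying reduced scheme,
\[
\Hess(X,h)=\{MB\mid M^{-1}XM\in H\}=\{V_\bullet\mid XV_j\subseteq V_{h(j)}\text{ for all } j\}.
\]
\end{definition}

Concretely, let $U^-$ be the group of lower unitriangular matrices. As $w$ runs over the permutation matrices, the charts $\mathcal N_w=wU^-B/B\cong U^-$ cover $G/B$, and the projection $q\colon G\to G/B$ is a trivial $B$-bundle over each of them. On $\mathcal N_w$ the ideal of $\Z(X,h)$ has $r$ generators:
\begin{equation}\label{eq:J}
J_{w,h}(X):=\bigl\langle \bigl((wu)^{-1}X(wu)\bigr)_{i,j} \bigm| i>h(j)\bigr\rangle,
\end{equation}
where $u$ is the generic element of $U^-$.

For $A\in\gl$ write
\[
\det(\lambda I-A)=\lambda^n-c_1(A)\lambda^{n-1}-\dots-c_n(A),
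\]
so that $c_k$ is a homogeneous polynomial of degree $k$, and set $c=(c_1,\dots,c_n)$. The \textbf{companion matrix} of $v\in\CC^n$ is
\begin{equation}\label{eq:companion}
C(v):=\begin{pmatrix}
0&&&v_n\\
1&\ddots&&\vdots\\
&\ddots&0&v_2\\
&&1&v_1
\end{pmatrix},
\qquad\text{and it satisfies}\qquad c(C(v))=v.
\end{equation}
If $h$ is indecomposable, then $H$ contains every companion matrix. This is our only use of indecomposability.

A matrix $X$ is \textbf{regular} if it has a cyclic vector. In that case $X$ is conjugate to $C(c(X))$, and the matrices commuting with $X$ form the $n$-dimensional vector space $\CC[X]$. Examples are the matrices with $n$ distinct eigenvalues and the upper-triangular nilpotent Jordan block $N$ of size $n$.

We use the following standard facts.
\begin{itemize}
\item[(A)] Each irreducible component of the zero set of $k$ homogeneous polynomials in $\PP^m$ has codimension at most $k$, and therefore meets every $k$-dimensional linear subspace of $\PP^m$ \cite[Theorem I.7.2]{Hartshorne}.
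\item[(B)] In a regular local ring, $k$ elements which generate a proper ideal of height $k$ form a regular sequence, and the ideal has no embedded primes \cite[Theorems 17.4, 17.6, 17.8]{Matsumura}. In particular, a generically reduced complete intersection is reduced.
\item[(C)] Let $f\colon S\to T$ be flat. If $T$ is integral and the fibers over all closed points are integral of dimension $e$, then $S$ is integral of dimension $\dim T+e$.
\end{itemize}
Since (C) is usually stated with a hypothesis on all fibers, we recall why closed fibers suffice. The map $f$ is open, so any two nonempty open subsets of $S$ meet a common closed fiber, and hence meet each other. Thus $S$ is irreducible, and its dimension is given by the fiber dimension theorem. For reducedness, write $f$ locally as $\Spec R\to\Spec Q$. A nilpotent $s\in R$ lies in $\mathfrak mR$ for every maximal ideal $\mathfrak m$ of $Q$. By generic freeness \cite[Theorem 24.1]{Matsumura}, $R_g$ is free over $Q_g$ for some nonzero $g\in Q$. The coordinates of $s$ lie in every maximal ideal of $Q_g$, so $s=0$ in $R_g$. As $R$ is flat over $Q$, it is torsion-free, and so $s=0$.

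\section{The defining ideals of regular Hessenberg varieties}\label{sec:ideals}

The goal of this section is the following theorem. Its case $X=N$ gives the reducedness theorem of \cite[Section 3]{ADGH}.

\begin{theorem}\label{thm:main}
Let $h$ be indecomposable and let $X$ be regular. Then $\Z(X,h)$ is integral of dimension $d$. In particular, for every $w$ the ideal $J_{w,h}(X)$ is radical, and it is the defining ideal of $\Hess(X,h)\cap\mathcal N_w$ in $\mathcal N_w$.
\end{theorem}

There is nothing to prove when $n=1$, so we assume $n\geq2$. For $a\in\CC^n$, consider the closed subscheme
\[
F_a(H):=\{A\in H\mid c_k(A)=a_k\text{ for } 1\leq k\leq n\}
\]
of matrices in $H$ with a prescribed characteristic polynomial. The theorem will follow from the next lemma.

\begin{lemma}\label{lem:key}
If $h$ is indecomposable, then $F_a(H)$ is integral of dimension $\dim H-n$ for every $a\in\CC^n$.
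\end{lemma}

\begin{example}
Both statements fail for the decomposable function $h=(1,2)$. Here $F_0(H)$ is defined by $A_{1,1}+A_{2,2}=A_{1,1}A_{2,2}=0$, so it is a double line. Correspondingly, $\Z(N,h)$ is the double point $u_{2,1}^2=0$, as noted in \cite{ADGH}.
\end{example}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
In the projective space $\PP(H\oplus\CC)$, with points $[A:z]$, let $Y$ be the subscheme defined by the $n$ homogeneous equations
\begin{equation}\label{eq:Y}
c_k(A)-a_kz^k=0,\qquad 1\leq k\leq n.
\end{equation}
Then $F_a(H)$ is the open subscheme $z\neq0$ of $Y$, and it is nonempty because it contains $C(a)$. So it suffices to show that $Y$ is integral of codimension $n$. Let $E:=C(0)\in H$ be the matrix with ones on the subdiagonal and zeros elsewhere, and let $p:=[E:0]\in Y$.

\emph{Every irreducible component of $Y$ contains $p$.} By (A), every component meets the $n$-dimensional linear subspace
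\[
\Lambda:=\{[D+sE:0]\mid D\text{ diagonal},\ s\in\CC,\ (D,s)\neq(0,0)\}\subseteq\PP(H\oplus\CC).
\]
At a point of $Y\cap\Lambda$, the equations \eqref{eq:Y} say that the triangular matrix $D+sE$ has characteristic polynomial $\lambda^n$. Hence $D=0$, and the point is $p$.

\emph{The scheme $Y$ is smooth of codimension $n$ at $p$.} In the affine chart $A_{2,1}=1$, the points $[C(v):0]$ form an affine subspace through $p$. By \eqref{eq:companion}, the left-hand sides of \eqref{eq:Y} restrict to the coordinates $v_1,\dots,v_n$ of this subspace. So their differentials at $p$ are linearly independent.

A smooth point lies on only one component. Therefore $Y$ is irreducible, has codimension $n$, and is generically reduced. Since it is defined by $n$ equations, it is reduced by (B).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $a=c(X)$, and let $O$ be the conjugacy class of $X$. Like any orbit, $O$ is a locally closed subvariety of $\gl$. Consider the maps
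\[
G/B\xleftarrow{\ q\ }G\xrightarrow{\ \varphi\ }O,\qquad \varphi(M)=M^{-1}XM.
\]
The map $\varphi$ is flat over a nonempty open subset of $O$ by generic freeness, and hence everywhere by homogeneity. Its fiber over $A=\varphi(M_0)$ is cut out in $G$ by the linear equations $XM=MA$. This fiber is a nonempty open subscheme of the vector space $\CC[X]M_0$, so it is integral of dimension $n$. In particular $\dim O=n^2-n$.

By Lemma~\ref{lem:key} for $h=(n,\dots,n)$, the scheme $F_a(\gl)\supseteq O$ is integral of the same dimension $n^2-n$. So $O$ is an open subscheme of $F_a(\gl)$, and hence $O\cap H$ is an open subscheme of $F_a(H)$. It contains $C(a)$, since $X$ is regular. By Lemma~\ref{lem:key} again, $O\cap H$ is integral of dimension $\dim H-n$. Now (C) shows that $\varphi^{-1}(O\cap H)$ is integral of dimension $\dim H$.

Finally, we have
\[
\varphi^{-1}(O\cap H)=q^{-1}(\Z(X,h)),
\]
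because both sides are defined in $G$ by the entries $(M^{-1}XM)_{i,j}$ with $i>h(j)$. The right-hand side is a Zariski-locally trivial $B$-bundle over $\Z(X,h)$. Thus $\Z(X,h)$ is integral of dimension $\dim H-\dim B=d$. The assertion about $J_{w,h}(X)$ follows by restricting to $\mathcal N_w$.
\end{proof}

The next consequence requires no hypothesis on $h$. The reduction to the indecomposable case is the one used in \cite{ADGH}.

\begin{corollary}\label{cor:lci}
For every Hessenberg function $h$, the variety $\Hess(N,h)$ is a local complete intersection.
\end{corollary}

\begin{proof}
If $h$ is indecomposable, then by Theorem~\ref{thm:main} the variety has codimension $r$ in $G/B$, and its ideal is locally generated by the $r$ elements in \eqref{eq:J}. Otherwise $h(j)=j$ for some $j<n$. For $V_\bullet\in\Hess(N,h)$ the space $V_j$ is then $N$-stable of dimension $j$, so $V_j=\ker N^j$. The flags with this $j$-th member form a subvariety $\Flags(\CC^j)\times\Flags(\CC^{n-j})$, in which
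\[
\Hess(N,h)=\Hess(N',h')\times\Hess(N'',h'').
\]
Here $N'$ and $N''$ are the nilpotent Jordan blocks of sizes $j$ and $n-j$, while $h'(i)=h(i)$ and $h''(i)=h(i+j)-j$. A product of local complete intersections is again one, so the claim follows by induction on $n$.
\end{proof}

\section{A one-parameter family of regular Hessenberg varieties}\label{sec:family}

We turn to the degeneration studied in \cite[Section 4]{ADGH}. Let $S$ be a diagonal matrix with distinct diagonal entries, and put $\Gamma_t:=N+tS$. Let
\[
\X_h:=\{(MB,t)\in G/B\times\A^1\mid M^{-1}\Gamma_tM\in H\},
\]
with its reduced structure. As a set, the fiber of $\X_h\to\A^1$ is $\Hess(N,h)$ over $0$, and it is a regular semisimple Hessenberg variety over every other closed point.

\begin{theorem}\label{thm:family}
Let $h$ be indecomposable. Then $\X_h$ is integral, the projection $\X_h\to\A^1$ is flat, and its scheme-theoretic fiber over each closed point $\tau$ is the reduced scheme $\Hess(\Gamma_\tau,h)$.
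\end{theorem}

\begin{proof}
Let $\Z\subseteq G/B\times\A^1$ be the zero scheme of $M^{-1}\Gamma_tM \bmod H$. It has the same points as $\X_h$, it is locally defined by $r$ equations $f_1,\dots,f_r$, and its fiber over $\tau\in\CC$ is $\Z(\Gamma_\tau,h)$. The last standard basis vector is cyclic for $\Gamma_\tau$. So by Theorem~\ref{thm:main} this fiber is integral of dimension $d$.

Let $x$ be a closed point of $\Z$ over $\tau$. The local ring of $G/B\times\A^1$ at $x$ is regular of dimension $d+r+1$, and its quotient by $f_1,\dots,f_r,t-\tau$ has dimension $d$. By (B) these $r+1$ elements form a regular sequence, so $t-\tau$ is a nonzerodivisor in $\mathcal O_{\Z,x}$. Thus $\mathcal O_{\Z,x}$ is torsion-free, hence flat, over the discrete valuation ring $\CC[t]_{(t-\tau)}$. This proves that $\Z\to\A^1$ is flat. By (C) the scheme $\Z$ is integral. Therefore $\Z=\X_h$, and all the assertions follow.
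\end{proof}

We close by recovering the comparison on which the degree formula of \cite{ADGH} is based.

\begin{corollary}
If $h$ is indecomposable, then $[\Hess(N,h)]=[\Hess(S,h)]$ in $H_*(G/B)$. In particular, the two varieties have the same degree in every projective embedding of $G/B$.
\end{corollary}

\begin{proof}
The cycles of the fibers of $\X_h$ over $0$ and $1$ are rationally equivalent \cite[\S1.6]{Fulton}. By Theorem~\ref{thm:family} these cycles are $[\Hess(N,h)]$ and $[\Hess(\Gamma_1,h)]$. Since $\Gamma_1$ is conjugate to $S$, the variety $\Hess(\Gamma_1,h)$ is a translate of $\Hess(S,h)$ by an element of the connected group $G$, and so it has the same homology class.
\end{proof}

\end{document}
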